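\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{{\mathbb{N}^\mathbb{N}}}
\newcommand{\Cantor}{{\{0,1\}^\mathbb{N}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lpo}{\mathrm{LPO}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fL}{\mathfrak{L}}

\title[The Weihrauch lattice is not a Brouwer algebra]{A short proof that the Weihrauch lattice is not a Brouwer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weihrauch degrees, Brouwer algebra, Heyting algebra, parallelization}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of {\sc Kojiro Higuchi} and {\sc Arno Pauly} that the Weihrauch lattice is not a Brouwer algebra. One counting argument covers the four computable variants of the lattice. The method extends to the four continuous variants, two of which they had left open. We also settle their remaining open case: the parallelized continuous lattice is not a Heyting algebra.
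\end{abstract}

\maketitle

\section{Introduction}

Weihrauch reducibility compares two problems by asking whether the first can be solved with a single call to the second. Its degrees form a distributive lattice \cite{BG11,Pau10}. {\sc Brattka} and {\sc Gherardi} asked whether this lattice, or a variant of it, is a Brouwer algebra, and thus a model of intuitionistic propositional logic. {\sc Higuchi} and {\sc Pauly} \cite{HP13} considered eight variants and gave a negative answer for six of them.

Their proof consists of three constructions. The first two \cite[Theorems 4.1, 4.2]{HP13} treat the computable lattices. Both take an infinite Turing antichain below the halting problem and label its members by diagonalizing against all computable functionals, once for coproducts and once for products. The third \cite[Theorem 4.7]{HP13} treats two of the continuous lattices. It combines separations between omniscience principles from \cite{Wei92,Myl06} with a further combinatorial lemma. Later work on implications in the Weihrauch degrees \cite{BP18,BG20} refers to \cite{HP13} for the negative answer, and \cite{BG20} shows that a different reducibility does yield a Brouwer algebra. For the full computable lattice there is also an indirect route. The degrees below the identity are dual to the Medvedev degrees \cite[Section 5]{HP13}, which do not form a Heyting algebra by a theorem of {\sc Sorbi} \cite{Sor90}. This moves the work into that theorem, and does not reach the other seven lattices.

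Our proof for the computable lattices needs only an ascending sequence of Turing degrees. Let $F$ map each term of such a sequence to the next. Suppose that $R$ is the weakest problem that solves $F$ when joined with the restriction of $F$ to a set $A$. We show that the reduction must query this restriction at every point of $A$, so that $A$ can be read off from the reduction. But there are more sets than reductions.

For the continuous lattices, a short transfinite recursion supplies a substitute for $F$, and no separation results have to be imported. Unlike the construction in \cite{HP13}, this step uses a well-ordering of the continuum. In return it covers the two Brouwer cases left open there, for which we know of no earlier solution.

Two ideas are retained from \cite{HP13}: testing a supposedly least solution against problems from which one part has been removed, and using a limit point in the case of continuous coproducts. Counting reductions is a familiar device, used for other purposes in \cite[Theorem 4.9]{HP13} and \cite[Section 3]{LMV}. The recursion is of the classical kind behind Bernstein sets and the Sierpi\'nski--Zygmund function \cite{SZ23}.

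The proof is given in Section \ref{sec:main}. Section \ref{sec:heyting} is an independent supplement on the dual question.

\section{Preliminaries}

We work in ZFC. A bounded lattice is a \emph{Brouwer algebra} if for all $\mathbf a,\mathbf b$ there is a least $\mathbf c$ with $\mathbf b\leq\mathbf a\vee\mathbf c$. It is a \emph{Heyting algebra} if for all $\mathbf a,\mathbf b$ there is a greatest $\mathbf c$ with $\mathbf a\wedge\mathbf c\leq\mathbf b$. The upper cone of an element $\mathbf u$ of a Brouwer algebra is again a Brouwer algebra: replace $\mathbf c$ by $\mathbf c\vee\mathbf u$.

For $p,q\in\Baire$, we write $np$ for $p$ with the digit $n$ prefixed and $\langle p,q\rangle$ for the interleaving of $p$ and $q$. Longer tuples, finite or infinite, are coded in the standard way. Turing reducibility is $\leq_T$, the Turing jump is $J$, and $\mathfrak c$ is the cardinality of the continuum.

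We use the standard universal family $(\Phi_e)_{e\in\Baire}$ of continuous partial functions on $\Baire$, see \cite{Wei00}. The map $\langle e,p\rangle\mapsto\Phi_e(p)$ is computable. For each continuous partial $G$ there is a continuous total $s$ with $\Phi_{s(r)}(p)=G\langle p,r\rangle$ whenever the right side is defined. In particular, every continuous partial function is a restriction of some $\Phi_e$.

\section{The lattices}

A \emph{problem} $P$ assigns a non-empty set $P(p)\subseteq\Baire$ of solutions to each instance $p\in\dom(P)\subseteq\Baire$.

\begin{defi}
Partial functions $H,K$ on $\Baire$ \emph{reduce} $P$ to $Q$ if, for all $p\in\dom(P)$, we have $K(p)\in\dom(Q)$ and $H\langle p,q\rangle\in P(p)$ for all $q\in Q(K(p))$. We write $P\leq_W Q$ if $H,K$ can be chosen computable, and $P\leq_W^c Q$ if they can be chosen continuous.
\end{defi}

\begin{defi}
The following problems are defined wherever all terms on the right are.
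\begin{align*}
(P\amalg Q)(0p)&=0P(p), & (P\amalg Q)(1q)&=1Q(q),\\
(P\oplus Q)\langle p,q\rangle&=0P(p)\cup1Q(q), & (P\times Q)\langle p,q\rangle&=\langle P(p),Q(q)\rangle,\\
P^*(n\langle p_i\rangle_{i<n})&=n\langle P(p_i)\rangle_{i<n}, & \widehat P\langle p_i\rangle_{i\in\N}&=\langle P(p_i)\rangle_{i\in\N}.
\end{align*}
The empty tuple is coded by $0^\N$.
\end{defi}

For either reducibility these operations are monotone, $\oplus$ is the infimum, $\amalg$ is the supremum, and $^*$ and $\widehat{\phantom{f}}$ are closure operators \cite{BG11,Pau10}. As in \cite{HP13}, we adjoin a top element $\top$, which is fixed by both closure operators and is absorbing for $\times$. We often identify a problem with its degree.

A degree is \emph{pointed} if it lies above the identity. A problem is pointed for $\leq_W$ iff it has a computable instance, and for $\leq_W^c$ iff it has any instance. The eight lattices of \cite{HP13} are the following.
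\[
\begin{array}{l|cccc}
 & \text{all degrees} & \text{pointed} & \text{fixed by }{}^* & \text{pointed and fixed by }\widehat{\phantom{f}}\\ \hline
\leq_W & \fW & p\fW & \fW^* & p\widehat{\fW}\\
\leq_W^c & \fC_0 & \fC & \fC^* & \widehat{\fC}
\end{array}
\]
The infimum is $\oplus$ in all of them, since the fixed points of a closure operator are closed under infima. The last three columns contain only pointed degrees, and we call these six the \emph{pointed lattices}. As $p\fW$ and $\fC$ are upper cones of $\fW$ and $\fC_0$, it suffices to refute the Brouwer property for the pointed lattices.

The supremum in $p\fW$ and $\fC$ is $\amalg$. In the last two columns it is $\times$. Indeed, for $\mathbf a,\mathbf b$ in one of these lattices, $\mathbf a\times\mathbf b$ belongs to the lattice by regrouping instances, and it is an upper bound by pointedness. Any other upper bound $\mathbf c$ in the lattice satisfies $\mathbf a\times\mathbf b\leq\mathbf c\times\mathbf c=\mathbf c$.

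Given a pointed lattice $\fL$, we write $\leq$ for its reducibility and $\vee$ for its supremum. For a pointed problem $P$, let $[P]$ be the least element of $\fL$ above $P$. This is the degree of $P$, $P^*$ or $\widehat P$, according to the column. For pointed $P$ and $\mathbf a,\mathbf b\in\fL$ we thus have
\begin{equation}\label{eq:basic}
P\leq[P]\leq\widehat P\equiv\widehat P\times\widehat P
\qquad\text{and}\qquad
\mathbf a\amalg\mathbf b\leq\mathbf a\vee\mathbf b\leq\mathbf a\times\mathbf b .
\end{equation}

\section{Main results}\label{sec:main}

Let $F$ be a single-valued problem and $A,D\subseteq\dom(F)$. We write $F_A$ for the restriction of $F$ to $A$. We write $F^D$ for the function on $\dom(F)$ that agrees with $F$ outside $D$ and takes the \emph{blank} value $\sharp=222\ldots$ on $D$.

Suppose that a pointed lattice $\fL$ is a Brouwer algebra and that $F_A$ is pointed. Then there is a least $R_A\in\fL$ with
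\[F\leq[F_A]\vee R_A,\]
since the inequality is unaffected by replacing $F$ with $[F]$ on the left. We have $R_A\leq[F]$, so $R_A\neq\top$, and we regard $R_A$ as a problem.

\begin{lem}\label{lem:meet}
In this situation, two sets $B,D\subseteq\dom(F)$ intersect whenever
\[
\text{(a) } F\leq\widehat{F_B}\times R_A,\qquad
\text{(b) } F\leq[F_A]\vee[F^D],\qquad
\text{(c) } F\nleq\widehat{F^D}.
\]
\end{lem}

\begin{proof}
By (b) and the choice of $R_A$, we have $R_A\leq[F^D]\leq\widehat{F^D}$. If $B\cap D=\emptyset$, then $F_B$ is a restriction of $F^D$. So (a) gives $F\leq\widehat{F^D}\times\widehat{F^D}\equiv\widehat{F^D}$, contrary to (c).
\end{proof}

By \eqref{eq:basic}, some $H,K$ witness $F\leq\widehat{F_A}\times R_A$. The \emph{query set} of $K$ is
\[B(K)=\{y_i\mid i\in\N,\ K(x)=\langle\langle y_0,y_1,\ldots\rangle,r\rangle\text{ for some }x\in\dom(F)\}.\]
It is a subset of $A$, and the same $H,K$ witness (a) for $B=B(K)$. Note that, for fixed $F$, this set depends on $K$ alone.

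\begin{thm}\label{thm:computable}
None of $\fW$, $p\fW$, $\fW^*$ and $p\widehat{\fW}$ is a Brouwer algebra.
\end{thm}

\begin{proof}
Let $x_n=nJ^n(0^\N)$, so that $x_0=0^\N$ and $x_0<_Tx_1<_T\cdots$. Define $F(x_n)=x_{n+1}$. Suppose that one of the three pointed lattices in the statement is a Brouwer algebra.
\begin{enumerate}[(1)]
\item {\bf Claim:} Every $D=\{x_n\}$ satisfies (c).

On input $x_n$, a computable reduction to $\widehat{F^D}$ can only query $x_0,\ldots,x_n$. The respective answers are $x_1,\ldots,x_n,\sharp$. These finitely many sequences are computable from $x_n$, and the first digit of a query tells us which one applies. Hence the whole sequence of answers is computable from $x_n$. So is the output, which therefore is not $x_{n+1}$.

\item {\bf Claim:} Every $A\subseteq\dom(F)$ containing $x_0$ equals $B(K)$ for some computable $K$.

Let $H,K$ witness $F\leq_W\widehat{F_A}\times R_A$, and let $x_n\in A$. Then $D=\{x_n\}$ satisfies (b), because $F\leq_W F_A\amalg F^D$: pass the input to $F_A$ if its first digit is $n$, and to $F^D$ otherwise. Lemma \ref{lem:meet} gives $x_n\in B(K)$. Hence $B(K)=A$.
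\end{enumerate}
There are uncountably many such $A$ and only countably many programs for $K$, a contradiction.
\end{proof}

A continuous reduction can have any single value of $F$ built in. We therefore replace the points $x_n$ by perfect sets.

\begin{lem}\label{lem:function}
There is an $F:\Cantor\to\{0^\N,1^\N\}$ such that $F\nleq_W^c\widehat{F^D}$ for every non-empty perfect $D\subseteq\Cantor$.
\end{lem}

\begin{proof}
There are $\mathfrak c$ triples $(D,H,K)$ with $D$ as stated and $H,K$ among the $\Phi_e$. We treat one at each stage $\alpha<\mathfrak c$, assigning countably many values of $F$ per stage. So fewer than $\mathfrak c$ values have been assigned before any given stage.

To treat $(D,H,K)$, use $|D|=\mathfrak c$ to pick an $x\in D$ that has no value yet. We may assume that $K(x)=\langle y_0,y_1,\ldots\rangle$ with all $y_i\in\Cantor$, as otherwise $H,K$ already fail on $x$. Assign $0^\N$ to each $y_i\notin D$ that has no value yet. This determines $r=\widehat{F^D}(K(x))$ and leaves $F(x)$ unassigned. Now choose $F(x)$ so that $H\langle x,r\rangle$, if defined, differs from it. Then $H,K$ do not reduce $F$ to $\widehat{F^D}$.

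After all stages, assign $0^\N$ to the remaining points.
\end{proof}

\begin{thm}\label{thm:continuous}
None of $\fC_0$, $\fC$, $\fC^*$ and $\widehat{\fC}$ is a Brouwer algebra.
\end{thm}

\begin{proof}
Take $F$ from Lemma \ref{lem:function}, so that (c) holds for every non-empty perfect $D$.
\begin{enumerate}[(1)]
\item Suppose that $\fC$ is a Brouwer algebra. Let $A=\Cantor\setminus\{0^\N\}$, and let $H,K$ witness $F\leq_W^cF_A\amalg R_A$. The set
\[B=\{y\mid 0y\in K(\Cantor)\}\cup\{1^\N\}\]
is a non-empty compact subset of $A$. It satisfies $F\leq_W^cF_B\amalg R_A$, and hence (a). Being closed and avoiding $0^\N$, it is disjoint from $D=0^n1\Cantor$ for some $n$. But $D$ is clopen and contained in $A$, so $F\leq_W^cF_A\amalg F^D$, which is (b). This contradicts Lemma \ref{lem:meet}.

\item Suppose that $\fC^*$ or $\widehat{\fC}$ is a Brouwer algebra, and recall that here $\vee$ is $\times$. Partition $\Cantor$ into the perfect sets $D_z=\{\langle z,y\rangle\mid y\in\Cantor\}$. Given a non-empty $Z\subseteq\Cantor$, let $A=\bigcup_{z\in Z}D_z$, and let $H,K$ witness $F\leq_W^c\widehat{F_A}\times R_A$.

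For $z\in Z$ the set $D_z$ satisfies (b), because $F\leq_W^cF_A\times F^{D_z}$. Indeed, on input $\langle w,y\rangle$, query $F_A$ at $\langle z,y\rangle$ and $F^{D_z}$ at $\langle w,y\rangle$. The second answer is correct unless it starts with $2$, in which case $w=z$ and the first answer is correct.

By Lemma \ref{lem:meet} and $B(K)\subseteq A$, we get $Z=\{z\mid B(K)\cap D_z\neq\emptyset\}$. There are $2^{\mathfrak c}$ sets $Z$ and only $\mathfrak c$ continuous maps $K:\Cantor\to\Baire$, a contradiction.\qedhere
\end{enumerate}
\end{proof}

\section{Heyting algebras}\label{sec:heyting}

To complete the classification, we turn to the dual property. The first two propositions are due to {\sc Higuchi} and {\sc Pauly}, and their proofs are condensed variants of those in \cite[Section 4]{HP13}. The third decides the remaining open case. Let $\lpo(0^\N)=0^\N$, and $\lpo(p)=1^\N$ for all other $p\in\Baire$. Then $\widehat{\lpo}(p)$ is uniformly computable from $J(p)$.

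\begin{prop}[{\cite{HP13}}]
None of $\fW$, $p\fW$, $\fW^*$ and $p\widehat{\fW}$ is a Heyting algebra.
\end{prop}

\begin{proof}
Let $P$ be the total constant function with value $a=J^2(0^\N)$, so that $\widehat P\equiv_WP\nleq_W\widehat{\lpo}$. For $q\in\Baire$, define $S_q$ on two points by $S_q(0^\N)=0^\N$ and $S_q(1a)=q$. The degrees of $P$, $\widehat{S_q}$ and $\widehat{\lpo}$ lie in all four lattices.

We have $P\oplus\widehat{S_q}\leq_W\lpo$: ask whether one of the given instances of $S_q$ starts with $1$. If so, find it and read off $a$. If not, $0^\N$ solves them all. A greatest $R$ with $P\oplus R\leq_W\widehat{\lpo}$ would therefore lie above every $S_q$, and it cannot be $\top$. But each of the countably many pairs of programs reduces $S_q$ to $R$ for at most one $q$.
\end{proof}

\begin{prop}[{\cite{HP13}}]
$\fC_0$, $\fC$ and $\fC^*$ are Heyting algebras.
\end{prop}

\begin{proof}
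We seek a greatest $S$ with $P\oplus S\leq_W^cQ$. If $P\leq_W^cQ$, take $\top$. If $P=\top$, take $Q$. Otherwise let the instances of $S$ be those $\langle d,e\rangle$ such that, for all $p\in\dom(P)$,
\[\Phi_d(p)\in\dom(Q)\quad\text{and}\quad\Phi_e\langle p,q\rangle\in0P(p)\cup1\Baire\ \text{ for all }q\in Q(\Phi_d(p)).\]
A solution is any $s$ such that $1s$ occurs among these values of $\Phi_e$. One exists because $P\nleq_W^cQ$. Evaluating $\Phi_d$ and $\Phi_e$ shows $P\oplus S\leq_W^cQ$.

Conversely, suppose $P\oplus R\leq_W^cQ$. Then $R\neq\top$; let $H,K$ be witnesses. From $r\in\dom(R)$ we continuously obtain codes $d$ for $p\mapsto K\langle p,r\rangle$ and $e$ for $\langle p,q\rangle\mapsto H\langle\langle p,r\rangle,q\rangle$. Then $\langle d,e\rangle\in\dom(S)$ and $S\langle d,e\rangle\subseteq R(r)$, so $R\leq_W^cS$. This settles $\fC_0$, and also $\fC$, since $Q\leq_W^cS$.

Finally, $P\oplus S^*\leq_W(P\oplus S)^*$: pair the instance of $P$ with each of the finitely many instances of $S$. Either some answer solves the former, or the answers solve all of the latter. For $Q\in\fC^*$ this gives $P\oplus S^*\leq_W^cQ$, so $S^*\leq_W^cS$ and $S\in\fC^*$.
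\end{proof}

\begin{prop}\label{prop:hat}
$\widehat{\fC}$ is not a Heyting algebra.
\end{prop}

\begin{proof}
Countably many continuous reductions can be run in parallel. Hence the componentwise product $\prod_nS_n$ of problems $S_n\in\widehat{\fC}$ lies in $\widehat{\fC}$ and is their supremum there. Let $S_n(x)=\{y\mid J^n(x)\leq_Ty\}$ for $x\in\Baire$. These solution sets are dense. Also $S_n\in\widehat{\fC}$, as a solution for a tuple is a solution for each of its components. Put $Q=\prod_n(\widehat{\lpo}\oplus S_n)$. A greatest $R\in\widehat{\fC}$ with $\widehat{\lpo}\oplus R\leq_W^cQ$ would lie above every $S_n$, and we would obtain
\[\lpo\oplus\prod\nolimits_nS_n\leq_W^cQ.\]
Let this be witnessed by $H,K$ computable from an oracle $o$. Let $u=\langle0^\N,\langle o,o,\ldots\rangle\rangle$, and take $v\in Q(K(u))$ that solves $S_n$ in every component $n$. The first two digits of $H\langle u,v\rangle$ are determined by finite prefixes of $u$ and $v$. Choose $N\geq1$ such that this prefix of $v$ involves only components $n<N$. There are two cases.
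\begin{enumerate}[(1)]
\item $H\langle u,v\rangle$ starts with $00$. Obtain $u'$ from $u$ by replacing its first component with $0^k1^\N$, where $k$ is large enough to preserve the prefix. By density, some $v'\in Q(K(u'))$ extends the prefix of $v$. Then $H\langle u',v'\rangle$ starts with $00$, although $\lpo(0^k1^\N)=1^\N$.

\item $H\langle u,v\rangle$ starts with $1$. As $K(u)\leq_To$, we can extend the prefix of $v$ to some $v'\in Q(K(u))$ with $v'\leq_TJ^N(o)$: for $n<N$ solve $S_n$ by a finite variant of $J^N(o)$, and for $n\geq N$ solve $\widehat{\lpo}$. Then $H\langle u,v'\rangle\leq_TJ^N(o)$. Yet it starts with $1$, so it contains an element of $S_{N+1}(o)$ and computes $J^{N+1}(o)$.
\end{enumerate}
Both cases are contradictory.
\end{proof}

\section{Summary}

The table of \cite{HP13} can now be filled in. Its first row is given by Theorems \ref{thm:computable} and \ref{thm:continuous}, and its second by Section \ref{sec:heyting}. A dagger marks the three entries that were left open in \cite{HP13}.
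\[
\begin{array}{l|cccccccc}
 & \fW & p\fW & \fW^* & p\widehat{\fW} & \fC_0 & \fC & \fC^* & \widehat{\fC}\\ \hline
\text{Brouwer algebra} & \text{no} & \text{no} & \text{no} & \text{no} & \text{no} & \text{no} & \text{no}^\dagger & \text{no}^\dagger\\
\text{Heyting algebra} & \text{no} & \text{no} & \text{no} & \text{no} & \text{yes} & \text{yes} & \text{yes} & \text{no}^\dagger
\end{array}
\]

\end{document}
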